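\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Prob}{\mathcal P}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\supp}{supp}

\title[Liouville loci of convex combinations]{The Liouville loci of convex combinations are exactly the $G_\delta$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any countable amenable group that is not hyper-FC-central. We show that a set of probability vectors is the set of Liouville convex combinations of some sequence of symmetric, fully supported probability measures on $G$ if and only if it is a $G_\delta$ set. The measures can be chosen to agree pointwise up to a factor $1+\ep$. Forghani and Frisch had realized the set of vectors with fewer than $k$ non-zero entries. In particular, every such group carries two non-Liouville measures whose average is Liouville, and a segment of measures that is Liouville exactly at the irrational parameters. The answer changes under finite entropy: every simplicial complex is realized on every finitely Liouville, non-hyper-FC-central group, and for finitely many measures on the lamplighter group nothing else occurs.
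\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All groups in this paper are countable. Given a probability measure $\mu$ on a group $G$, a bounded real function $f$ on $G$ is \emph{$\mu$--harmonic} if
\[
f(g)=\sum_{h\in G}f(gh)\,\mu(h)\qquad\text{for all } g\in G .
\]
The measure is \emph{Liouville} if the constants are the only such functions. For a \emph{non-degenerate} measure, one whose support generates $G$ as a semigroup, this means that the Poisson boundary is trivial.

Non-degenerate Liouville measures exist precisely on the amenable groups, by work of Furstenberg \cite{Fur73}, Rosenblatt \cite{Ros81} and Kaimanovich--Vershik \cite{KV83}. Non-degenerate non-Liouville measures exist precisely on the groups that are not hyper-FC-central, by work of Lin--Zaidenberg \cite{LZ98}, Jaworski \cite{Jaw04} and Frisch--Hartman--Tamuz--Vahidi Ferdowsi \cite{FHTV19}. Here a group is \emph{ICC} if it is non-trivial and all its conjugacy classes other than $\{e\}$ are infinite, and it is \emph{hyper-FC-central} if it has no ICC quotient. So the two kinds of measures coexist exactly on the amenable non-hyper-FC-central groups. We ask how they are arranged in the convex set of all measures on such a group.

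Let $\Delta$ be the simplex of probability measures on $\NN=\{1,2,\dots\}$, with the $\ell^1$ topology. The \emph{Liouville locus} of a sequence $(\mu_i)_{i\ge1}$ of probability measures on $G$ is the set
\[
\Big\{b\in\Delta\ :\ \sum_i b_i\mu_i \text{ is Liouville}\Big\}.
\]
The locus of a finite family is defined in the same way, inside the corresponding face of $\Delta$.

Kaimanovich asked whether convex combinations of Liouville measures are Liouville. Forghani and Frisch \cite{FF26} answered this in the negative. Their main theorem says that, on every amenable non-hyper-FC-central group and for every $k\geq2$, the set $\{b: |\supp b|<k\}$ is the Liouville locus of a sequence of symmetric, fully supported measures. In these examples the outcome depends only on the number of non-zero weights, and adding a measure to a combination never restores the Liouville property. Our main result determines all possible loci.

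\begin{thm}[= Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be an amenable non-hyper-FC-central group. A set $L\subseteq\Delta$ is the Liouville locus of a sequence $(\mu_i)_{i\geq1}$ of symmetric, fully supported probability measures on $G$ if and only if $L$ is a $G_\delta$ set. In that case, for any $\ep>0$, the measures can be chosen so that $\mu_i\le(1+\ep)\mu_j$ for all $i$ and $j$.
\end{thm}

The hypothesis on $G$ cannot be weakened, since on any other group the locus of such a sequence is $\emptyset$ or $\Delta$. The set $\{b:|\supp b|<k\}$ is closed, so Theorem~\ref{thm:A} contains the main theorem of \cite{FF26}. Other choices of $L$ give the following, on every amenable non-hyper-FC-central group.
\begin{enumerate}
\item The threshold can be reversed, so that a combination is Liouville if and only if it involves at least $k$ of the measures. In particular, the non-Liouville measures do not form a convex set.
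\item For any family $\mathcal A$ of non-empty subsets of $\{1,\dots,d\}$, monotone or not, there are $d$ measures whose locus is $\{b:\supp b\in\mathcal A\}$.
\item The measure $(1-t)\mu_1+t\mu_2$ can be Liouville only at $t=1/2$, or at every $t$ except $1/2$, or exactly at the irrational $t$. It cannot be Liouville exactly at the rational $t$.
\end{enumerate}

That a locus must be a $G_\delta$ set follows quickly from the asymptotic invariance criterion of \cite{KV83}. The content of the theorem is the converse. We start from two known mechanisms. A step spread over a large F{\o}lner set makes the walk forget its past \cite{KV83}. A step by a switching element allows the past to be read off from the present position \cite{FHTV19,EK23}. Alpeev \cite{Alp21,Alp24} and Forghani--Frisch \cite{FF26} interleave steps of these two kinds. For Theorem~\ref{thm:A} we need a mechanism that reacts to arbitrarily small relative changes of the weights.

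The new ingredient is a step spread over a \emph{sparse random subset} of a F{\o}lner set. We regard this subset as a code and the surrounding steps as noise. When the noise has little entropy, the code can be decoded and the past is retained. When the entropy passes a threshold, the noisy code fills the F{\o}lner set and the past is lost. The two estimates are group-theoretic forms of Shannon's random coding argument \cite{Sha48} and of the soft covering lemma of Wyner \cite{Wyn75} and Han--Verd\'u \cite{HV93}. We tune the threshold so that the most likely way to cross it is to collect one noise step of each of several prescribed types. The probability of forgetting at a given scale is then close to a small multiple of a prescribed monomial in the $b_i$ and $1-b_i$. Bernstein approximation and the Borel--Cantelli lemmas produce an arbitrary $G_\delta$ set.

Forghani and Frisch also realize their sets with measures of finite entropy when the group is \emph{finitely Liouville}. This means that each symmetric, finitely supported probability measure is Liouville on the subgroup generated by its support. Theorem~\ref{thm:A} does not extend to this setting, and our second result says what replaces it. By a \emph{simplicial complex} we mean a non-empty family $\K$ of finite subsets of $\NN$ that is closed under taking subsets. We put
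\[
\Delta_\K=\{b\in\Delta\ :\ \text{every finite subset of }\supp b\text{ belongs to }\K\}.
\]

\begin{thm}[= Theorems~\ref{thm:complex} and~\ref{thm:lamplighter}]\label{thm:B}
Consider families of symmetric, non-degenerate probability measures all of whose convex combinations have finite entropy.
\begin{enumerate}
\item On every finitely Liouville, non-hyper-FC-central group, each set $\Delta_\K$ is the Liouville locus of such a family.
\item On the lamplighter group $(\ZZ/2\ZZ)\wr\ZZ$, the locus of such a family has the form $\Delta_\K$ whenever the family is finite, and whenever membership of $b$ in the locus depends only on $\supp b$.
\end{enumerate}
\end{thm}

The lamplighter group is finitely Liouville and ICC. So, for finitely many measures of finite entropy, the loci that occur on all the groups in part (1) are exactly the unions of closed faces. The proof of part (1) adapts the construction of \cite[Section~5]{FF26}, with an $\ell^1$ compactness argument in place of the entropy estimates there. We do not classify the finite entropy loci on each individual group, and we do not know how far the finitely Liouville hypothesis can be relaxed.

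\subsection*{Structure of the paper}
Section~\ref{sec:words} involves no groups. It encodes a $G_\delta$ set by a sequence of random words read between record times. Section~\ref{sec:codes} constructs the sparse subsets of F{\o}lner sets and proves their threshold property. Section~\ref{sec:loci} combines the two and proves Theorem~\ref{thm:A}. Section~\ref{sec:entropy} proves Theorem~\ref{thm:B}.

\section{Erasing Words and Record Times}\label{sec:words}

\subsection*{Notation}
Our parameter space is the cube $Q=[0,1]^{\NN}$ with the product topology. We write $\|\cdot\|$ for the $\ell^1$ norm and $\U(F)$ for the uniform probability measure on a finite set $F$.

\subsection{Schemes}
A scheme describes the steps available to the walk at one scale. Later the letter $*$ will stand for a code step, and the other letters for noise steps.

\begin{definition}[\bf Scheme]
A \emph{scheme} consists of an alphabet $\Lambda=\{0,1,\dots,N,*\}$, integer weights $h_0,\dots,h_N\ge0$, an integer threshold $R\ge1$, and continuous affine functions $p_j\colon Q\to[0,1]$, $j\in\Lambda$, whose sum is $1$.
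\end{definition}

\begin{definition}[\bf Erasing and readable words]
The \emph{weight} of a finite word over $\Lambda$ is the sum of the weights of its letters other than $*$, counted with multiplicity. A word is \emph{erasing} if it contains exactly one $*$ and has weight at least $R$. It is \emph{readable} if it contains no $*$, or if it contains exactly one $*$ and has weight at most $R-1$.
\end{definition}

A word with two or more stars is neither erasing nor readable. Each $x\in Q$ defines a probability measure on words by
\begin{equation}\label{eq:wordlaw}
P_x(j_1\cdots j_k)=2^{-k-1}p_{j_1}(x)\cdots p_{j_k}(x),\qquad k\ge0 .
\end{equation}
We attach to the scheme the two functions
\[
\alpha(x)=P_x(\text{the word is erasing}),\qquad \beta(x)=P_x(\text{the word is not readable}).
\]

\begin{lemma}\label{lem:monomial}
Let $\varphi=y_1\cdots y_N$, where $N\geq1$ and each $y_j\colon Q\to[0,1]$ is continuous and affine. For any $c\ge0$ and $\ep>0$ there are a scheme and an integer $r\geq0$ such that $|r\alpha-c\varphi|\le\ep$ and $|r\beta-c\varphi|\le\ep$ on $Q$.
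\end{lemma}

\begin{proof}
Take $h_0=0$, $h_j=2^{j-1}$ for $1\le j\le N$, and $R=2^N-1$. Give each non-zero letter a \emph{cost},
\[
\gamma_j=Nh_j+1\quad(1\le j\le N),\qquad \gamma_*=N2^N+1,
\]
and let
\[
d=\gamma_*+\gamma_1+\dots+\gamma_N=\gamma_*+NR+N=2\gamma_*-1 .
\]
For $0<\eta\le\eta_0=1/(2N+2)$ put
\[
p_j=\eta^{\gamma_j}y_j\quad(1\le j\le N),\qquad p_*=\eta^{\gamma_*},\qquad p_0=1-q,
\]
where $q=p_1+\dots+p_N+p_*\le(N+1)\eta\le1/2$.

Deleting the zeros from a word does not change whether it is erasing or readable. Summing \eqref{eq:wordlaw} over the numbers of zeros in the $k+1$ gaps, we see that the shortened word equals $j_1\cdots j_k$ with probability
\[
(1+q)^{-k-1}p_{j_1}\cdots p_{j_k}.
\]
This is at most $\eta^{\gamma}$, where $\gamma=\gamma_{j_1}+\dots+\gamma_{j_k}$ is the cost of the word. The sum of $\eta_0^{\gamma}$ over all words without zeros is at most $\sum_{k\geq0}2^{-k}=2$. Hence the words of cost greater than $d$ have total probability at most $2(\eta/\eta_0)^{d+1}$.

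Now consider a word without zeros that is not readable and has cost at most $d$. Since $2\gamma_*>d$, it has exactly one star. If it has $l$ other letters and weight $h\ge R$, then $l\ge1$ and its cost is $\gamma_*+Nh+l$. This forces $h=R$ and $l\le N$. A representation of $2^N-1$ as a sum of powers of two has at least $N$ terms, with equality only for the binary expansion. Indeed, merging two equal terms shortens a representation, and repeated merging ends at the binary expansion. So the word is one of the $(N+1)!$ orderings of $1,\dots,N,*$. All of these are erasing and have cost $d$.

It follows that both $\alpha$ and $\beta$ equal
\[
(N+1)!\,\eta^d\varphi+O(\eta^{d+1}),
\]
uniformly on $Q$, with an implied constant depending only on $N$. Take $r=\lfloor c/((N+1)!\,\eta^d)\rfloor$ with $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:series}
For every $G_\delta$ set $L\subseteq Q$ there is a sequence of schemes whose functions $\alpha_n,\beta_n$ satisfy
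\[
\sum_{n\geq1}\alpha_n(x)=\infty\quad\text{for }x\in L,\qquad\qquad \sum_{n\geq1}\beta_n(x)<\infty\quad\text{for }x\notin L .
\]
\end{lemma}

\begin{proof}
Write $L$ as the intersection of a decreasing sequence of open sets $U_k$. Each indicator $1_{U_k}$ is an increasing limit of non-negative continuous functions, so it is the sum of a series of such functions. List the terms of all these series as $(f_i)_{i\ge1}$. Then $\sum_i f_i=\sum_k1_{U_k}$ is infinite exactly on $L$.

By uniform continuity, $f_i$ is a uniform limit of non-negative continuous functions of finitely many coordinates. The Bernstein polynomials of such a function converge to it uniformly. They are linear combinations, with non-negative coefficients, of products of the functions $x_l$ and $1-x_l$. Lemma~\ref{lem:monomial} therefore gives a finite list of schemes, with repetitions, for which both the sum of the functions $\alpha$ and the sum of the functions $\beta$ are uniformly within $2^{-i}$ of $f_i$. We may assume that the list is non-empty, by adding a scheme with $p_0=1$. Now concatenate the lists.
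\end{proof}

\subsection{Record times}\label{sec:labels}
Fix a $G_\delta$ set $L\subseteq Q$ and schemes as in Lemma~\ref{lem:series}. Denote the alphabet of the $n$-th scheme by $\Lambda_n$ and its affine functions by $p_{n,j}$. For $x\in Q$, let $(\xi_t,\zeta_t)_{t\ge1}$ be i.i.d.\ \emph{labels} with
\[
\PP(\xi_t=n,\ \zeta_t=j)=2^{-n}p_{n,j}(x),\qquad n\in\NN,\ j\in\Lambda_n .
\]
We call $\xi_t$ the \emph{level} at time $t$. For $n\geq0$ consider the record time
\begin{equation}\label{eq:Tn}
T_n=\min\{t\ge1:\ \xi_t>n\}.
\end{equation}
For $n\ge1$, let $\omega_n$ be the word formed, in order of time, by the letters $\zeta_t$ with $t<T_n$ and $\xi_t=n$.

\begin{theorem}\label{thm:words}
Almost surely $T_n\le4^n$ for all large $n$. If $x\in L$, then almost surely infinitely many of the words $\omega_n$ are erasing. If $x\notin L$, then almost surely all but finitely many of them are readable.
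\end{theorem}

\begin{proof}
We have $\EE T_n=2^n$, so $\PP(T_n>4^n)\le2^{-n}$.

The labels of level at least $n$ form an i.i.d.\ subsequence. Each of its terms has level greater than $n$ with probability $1/2$, and equals $(n,j)$ with probability $p_{n,j}(x)/2$. This subsequence determines $\omega_n$, which therefore has the law \eqref{eq:wordlaw} for the $n$-th scheme. The subsequence is independent of the finite string of labels before time $T_{n-1}$, and that string determines $\omega_1,\dots,\omega_{n-1}$. Hence the words $\omega_n$ are independent. All three claims now follow from Lemma~\ref{lem:series} and the Borel--Cantelli lemmas.
\end{proof}

\section{Switching Elements and Codes in F{\o}lner Sets}\label{sec:codes}

Throughout this section $G$ is an amenable ICC group. In particular it is infinite. For a measure $\theta$ on $G$ we write $g\theta=\delta_g*\theta$.

\subsection{Switching elements}
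We use a variant of the super-switching elements of \cite{FHTV19}. The density argument in Lemma~\ref{lem:switch} also follows that paper.

\begin{definition}[\bf Switching element]
Let $B\subseteq G$ be a finite set containing $e$. An element $s$ is \emph{switching} for $B$ if the map
\[
B\times\{1,-1\}\times B\to G,\qquad (u,\tau,v)\mapsto us^{\tau}v,
\]
is injective and its image is disjoint from $B$.
\end{definition}

The inverse of a switching element is again switching.

\begin{lemma}\label{lem:switch}
Let $B\ni e$ be finite and let $\delta>0$. There are arbitrarily large finite symmetric sets $F\subseteq G$ such that $|BFB|\le(1+\delta)|F|$ and every element of $F$ is switching for $B$.
\end{lemma}

\begin{proof}
An amenable group has a F{\o}lner sequence $(F_n)$ of symmetric sets \cite[Theorem~5.2]{Nam64}. By symmetry it is F{\o}lner on both sides, and $|F_n|\to\infty$. Call $A\subseteq G$ \emph{null} if $|A\cap F_n|/|F_n|\to0$. Finite sets are null, and null sets are preserved by finite unions, inversion, and left and right translation.

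Suppose that there is an infinite sequence $(z_i)$ in $G$ such that $z_iA\cap z_jA$ is null whenever $i\neq j$. Then $k|A\cap F_n|\le(1+o(1))|F_n|$ for every $k$, so $A$ is null. In particular, subgroups of infinite index are null. This applies to the centralizer of any element other than $e$. Consequently:
\begin{enumerate}
\item[(i)] If $(a,a')\ne(e,e)$, the set $\{s: sas^{-1}=a'\}$ is null. Indeed, it is empty or a coset of the centralizer of $a\neq e$.
\item[(ii)] The set $I=\{s:s^2=e\}$ is null. Indeed, $s\in I\cap gI$ implies $sgs^{-1}=g^{-1}$, so $I\cap gI$ is null for every $g\neq e$, by (i).
\item[(iii)] For all $a,a'$, the set $\{s: sas=a'\}$ is null. Indeed, the equation reads $(sa)^2=a'a$. So $sa$ lies in $I$ if $a'a=e$, and in the centralizer of $a'a\neq e$ otherwise.
\end{enumerate}
Only finitely many $s$ satisfy $us^\tau v\in B$ for some $u,v\in B$ and $\tau=\pm1$. A coincidence $us^\tau v=u's^{\tau'}v'$ between distinct triples is an equation of type (i) for $s^\tau$ if $\tau=\tau'$, and of type (iii) if $\tau\neq\tau'$. Hence the non-switching elements form a symmetric null set. Remove them from $F_n$. Since $|BF_nB|=(1+o(1))|F_n|$, the remaining set has the required properties for large $n$.
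\end{proof}

Let $W\ni e$ be finite and let $s_1,\dots,s_n\in G$. A \emph{simple expression} is a formal product
\[
w_0\,s_{i_1}^{\tau_1}\,w_1\cdots s_{i_k}^{\tau_k}\,w_k
\]
with $k\ge0$, $w_l\in W$, $\tau_l=\pm1$, and pairwise distinct indices $i_1,\dots,i_k$.

\begin{lemma}\label{lem:simple}
For every finite $W\ni e$ and every $n$ there are $s_1,\dots,s_n\in G$ such that distinct simple expressions have distinct values in $G$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Given $s_1,\dots,s_{n-1}$, let $B$ be the finite set of values of their simple expressions, and let $s_n$ be switching for $B$. A simple expression that involves $s_n$ has a value $us_n^\tau v$ with $u,v\in B$. This value is not in $B$, and it determines $(u,\tau,v)$. By induction, $u$ and $v$ determine the two remaining parts of the expression.
\end{proof}

\subsection{Sparse codes}
The next theorem gives erasing and readable words their meaning in the group.

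\begin{theorem}[\bf Threshold property]\label{thm:code}
Fix a scheme with alphabet $\Lambda$, a finite symmetric set $W\ni e$, an integer $K\geq1$, and $0<\ep<1$. There are symmetric, finitely supported probability measures $\sigma_j$, $j\in\Lambda$, whose supports contain $W$, and a map $\pi\colon G\to G$, with the following property. Let $j_1\cdots j_k$ be a word with $0\le k\le K$, let $w_0,\dots,w_k\in W$, and let
\[
Y=w_0Z_1w_1\cdots Z_kw_k,
\]
where the $Z_l$ are independent with laws $\sigma_{j_l}$.
\begin{enumerate}
\item[(a)] If the word is readable, then $\PP(\pi(Y)\ne w_0)\le\ep$.
\item[(b)] If the word is erasing, then $\|g\Law(Y)-\Law(Y)\|\le\ep$ for all $g\in W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the data $(j_1,\dots,j_k;w_0,\dots,w_k)$ a \emph{pattern}, and let $D$ be the number of patterns. Put $\delta=\ep/16$. Fix an integer $M_0\ge K^2/\delta$, let $C=D(2M_0)^K$, and choose an integer $M\geq1$ with
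\begin{equation}\label{eq:M}
D\big(4CM^{-1/2}+2M^{-1/4}\big)\le\delta .
\end{equation}

\emph{The noise.} Take disjoint index sets $I_0,\dots,I_N$ with $|I_j|=M_0M^{h_j}$, and elements $s_i$ indexed by their union as in Lemma~\ref{lem:simple}. The elements $s_i^{\pm1}$ are all distinct. Define
\[
\sigma_j=\U\big(\{s_i^{\pm1}:i\in I_j\}\big),\qquad 0\le j\le N .
\]
Let $B\supseteq W$ be the set of values of all simple expressions.

For a given pattern, the \emph{noise} is the tuple of those $Z_l$ with $j_l\neq*$. If the word has $k'$ such letters and weight $h$, the noise is uniform on a set of size $(2M_0)^{k'}M^h$. Call the noise \emph{simple} if its entries have distinct indices. This fails with probability at most $K^2/M_0\le\delta$.

Suppose that a pattern $P$ has exactly one star, at position $l$. Write $Y=UZ_lV$, where $U$ and $V$ are the products on either side of $Z_l$. When the noise is simple, $U$ and $V$ lie in $B$, and they determine the noise by Lemma~\ref{lem:simple}. So, given that the noise is simple, $(U,V)$ is uniform on a set $A_P\subseteq B\times B$ with
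\begin{equation}\label{eq:AP}
\tfrac12M^h\le|A_P|\le(2M_0)^KM^h .
\end{equation}
Let $A$ be the union of the sets $A_P$ over all readable patterns with one star. Then $|A|\le CM^{R-1}$.

\emph{The code.} Apply Lemma~\ref{lem:switch} to $B$ and $\delta$ to get a set $F$ with $|F|\ge M^R$. Since $F\subseteq BFB$,
\begin{equation}\label{eq:folner}
\|\U(uFv)-\U(F)\|\le2\delta\qquad\text{for all }u,v\in B .
\end{equation}
Choose an integer $m$ with
\[
M^{1/2-R}\le \frac{m}{|F|}\le2M^{1/2-R}.
\]
Let $c_1,\dots,c_m$ be independent uniform elements of $F$, and put
\[
\sigma_*=\frac1{2m}\sum_{i=1}^m\big(\delta_{c_i}+\delta_{c_i^{-1}}\big).
\]
We will show that some realization of $(c_i)$ works. Below, $\EE$ averages over $(c_i)$, while the law of $Y$ is always taken with $(c_i)$ fixed.

Define $\pi$ as follows. If $y\in B$, let $\pi(y)$ be the first factor $w_0$ of the simple expression for $y$. If $y\notin B$ has a \emph{representation} $y=uc_i^{\tau}v$ with $(u,v)\in A$, $1\le i\le m$ and $\tau=\pm1$, choose one and let $\pi(y)=\pi(u)$. In all other cases let $\pi(y)=e$.

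\emph{Readable patterns.} If there is no star, then $\pi(Y)=w_0$ whenever the noise is simple. Now let $P$ be readable with one star. Fix $(u,v)\in A_P$, an index $i$ and a sign $\tau$, and put $y=uc_i^\tau v$. Since $c_i$ is switching for $B$, the element $y$ is not in $B$ and has no other representation with index $i$. Hence $\pi(y)=w_0$ unless $y$ has a representation with an index $i'\ne i$. Given $c_i$, each choice of $i'\neq i$, of a sign and of a pair in $A$ represents $y$ with probability at most $1/|F|$. So such a representation exists with probability at most
\[
\frac{2m|A|}{|F|}\le4CM^{-1/2}.
\]
Let $\rho_P$ be the proportion of triples $((u,v),i,\tau)$ for which one exists. Then
\begin{equation}\label{eq:read}
\PP(\pi(Y)\ne w_0)\le\delta+\rho_P,\qquad \EE\rho_P\le4CM^{-1/2}.
\end{equation}

\emph{Erasing patterns.} Let $P$ be erasing. For $c\in F$, let $\nu_c$ be the image of $\U(A_P)$ under $(u,v)\mapsto ucv$. This map is injective because $c$ is switching, so \eqref{eq:AP} gives
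\[
\|\nu_c\|_2^2=|A_P|^{-1}\le2M^{-R}.
\]
The mean $\bar\nu=|F|^{-1}\sum_{c\in F}\nu_c$ is an average of measures $\U(uFv)$, so $\|\bar\nu-\U(F)\|\le2\delta$ by \eqref{eq:folner}. All these measures are supported on $BFB$, which has at most $2|F|$ elements. Since $F$ is symmetric, for each fixed sign $\tau$ the elements $c_i^\tau$ are independent and uniform in $F$. By the Cauchy--Schwarz inequality and the additivity of variances,
\[
\EE\Big\|\frac1m\sum_{i=1}^m\nu_{c_i^\tau}-\bar\nu\Big\|
\le\Big(2|F|\cdot\frac{2M^{-R}}{m}\Big)^{1/2}\le2M^{-1/4}.
\]
Given that the noise is simple, $Y$ has law $\frac1{2m}\sum_{i,\tau}\nu_{c_i^\tau}$. Let $\rho_P$ be the $\ell^1$ distance from this measure to $\bar\nu$. Removing the conditioning costs at most $2\delta$, so
\begin{equation}\label{eq:erase}
\|\Law(Y)-\U(F)\|\le4\delta+\rho_P,\qquad\EE\rho_P\le2M^{-1/4}.
\end{equation}

\emph{Conclusion.} By \eqref{eq:M}, \eqref{eq:read} and \eqref{eq:erase}, some realization of $(c_i)$ has $\sum_P\rho_P\le\delta$. Fix it. Then (a) holds with $2\delta$ in place of $\ep$. By \eqref{eq:folner} and \eqref{eq:erase}, (b) holds with $5\delta+2\delta+5\delta=12\delta$. Finally, replace every $\sigma_j$, $j\in\Lambda$, by $(1-\delta/K)\sigma_j+(\delta/K)\U(W)$. The supports now contain $W$, and each $\Law(Y)$ has moved by at most $2\delta$. So (a) and (b) hold with $16\delta=\ep$.
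\end{proof}

\section{Liouville Loci for Amenable Groups}\label{sec:loci}

\subsection{General facts}
Let $G=\{g_1,g_2,\dots\}$ be a group, and let $\Prob(G)$ be the set of probability measures on $G$ with the $\ell^1$ topology. The first two lemmas are standard forms of the asymptotic invariance criterion of \cite[Section~4]{KV83}. We include the short proofs.

\begin{lemma}\label{lem:criterion}
Let $\mu$ be Liouville, and let $\theta_n\in\Prob(G)$ satisfy $\|\mu*\theta_n-\theta_n\|\to0$. Then $\|g\theta_n-\theta_n\|\to0$ for every $g\in G$.
\end{lemma}

\begin{proof}
Let $\psi_n$ be the sign of $g\theta_n-\theta_n$, and put $f_n(y)=\sum_z\psi_n(yz)\theta_n(z)$. Then $|f_n|\le1$,
\[
f_n(g)-f_n(e)=\|g\theta_n-\theta_n\|,\qquad \Big|\sum_hf_n(yh)\mu(h)-f_n(y)\Big|\le\|\mu*\theta_n-\theta_n\| .
\]
Every subsequence of $(f_n)$ has a pointwise convergent subsequence. Its limit is harmonic, hence constant. So $f_n(g)-f_n(e)\to0$.
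\end{proof}

Write $\mu^{(n)}=\frac1n\sum_{i=1}^n\mu^{*i}$, and define
\begin{equation}\label{eq:Ok}
\OO_k=\Big\{\mu\in\Prob(G):\ \inf_n\ \max_{l\le k}\|g_l\mu^{(n)}-\mu^{(n)}\|<\frac1k\Big\}.
\end{equation}

\begin{lemma}\label{lem:gdelta}
The sets $\OO_k$ are open and decreasing, and their intersection is the set of Liouville measures.
\end{lemma}

\begin{proof}
They clearly decrease, and they are open because each map $\mu\mapsto\mu^{(n)}$ is continuous. A Liouville measure lies in all of them, by Lemma~\ref{lem:criterion} with $\theta_n=\mu^{(n)}$. Conversely, a bounded harmonic function satisfies $|f(g)-f(e)|\le\|f\|_\infty\|g\mu^{(n)}-\mu^{(n)}\|$ for all $g$ and $n$.
\end{proof}

The next lemma reduces our constructions to ICC groups. We write $H$ for Shannon entropy.

\begin{lemma}\label{lem:lift}
A non-hyper-FC-central group $G$ has an ICC quotient $\bar G$ and a positive linear isometry $\theta\mapsto\tilde\theta$ from $\ell^1(\bar G)$ into $\ell^1(G)$ with the following property. If $\theta\in\Prob(\bar G)$ is symmetric and fully supported, then so is $\tilde\theta$, we have $H(\tilde\theta)\le H(\theta)+2$, and $\tilde\theta$ is Liouville if and only if $\theta$ is.
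\end{lemma}

\begin{proof}
Let $\bar G$ be the quotient of $G$ by its hyper-FC-centre. This is an ICC group. The hyper-FC-centre acts trivially on the Poisson boundary of any non-degenerate measure \cite[Proposition~5.10]{EK23}; see also \cite{LZ98,Jaw04}. So such a measure is Liouville if and only if its image in $\bar G$ is.

For each coset $c\in\bar G$, choose a probability measure $\kappa'_c$ with support $c$ and entropy at most $1$. Put $\kappa_c(g)=\frac12\big(\kappa'_c(g)+\kappa'_{c^{-1}}(g^{-1})\big)$. Then $\kappa_c$ has support $c$ and entropy at most $2$, and $\kappa_{c^{-1}}(g^{-1})=\kappa_c(g)$. Take $\tilde\theta=\sum_c\theta(c)\kappa_c$.
\end{proof}

\subsection{Towers}
We now isolate the argument for the non-Liouville property. It is a form of the prefix map argument of Erschler and Kaimanovich \cite{EK23}.

\begin{definition}[\bf Tower]
A \emph{tower} in $G$ is a sequence $(W_n,S_n,a_n)_{n\ge1}$, where $W_n$ and $S_n$ are finite symmetric sets and $a_n\in G$, such that the following hold with $V_n=(S_n)^{4^{n+1}}$ and $a_0=e$:
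\begin{enumerate}
\item $\{e,g_n\}\subseteq W_n\subseteq S_n$;
\item $a_nV_n\cap V_n=\emptyset$;
\item $a_iV_n\subseteq W_{n+1}$ for $0\le i\le n$.
\end{enumerate}
\end{definition}

In an infinite group a tower can be built by induction. Once $W_n$ is known, $S_n$ may be any finite symmetric set containing it; we then pick $a_n\notin V_nV_n^{-1}$ and a large enough $W_{n+1}$. The sets $S_n$ increase. We put $S_0=\{e\}$.

Let $(\xi_t,Z_t)_{t\geq1}$ be i.i.d.\ pairs, where $\xi_t$ is an unbounded random level in $\{0,1,2,\dots\}$ and $Z_t\in S_{\xi_t}$. Define $T_n$ by \eqref{eq:Tn}, and let
\[
Y_n=Z_1Z_2\cdots Z_{T_n-1}.
\]
Suppose that $n\ge2$ and $T_n\le4^n$. Then $Y_n\in V_n$. Let $t_1<\dots<t_k$ be the times before $T_n$ of level $n$, so that $0\le k\le4^n$. For $0\le i<n$ we have
\begin{equation}\label{eq:decomp}
a_iY_n=w_0Z_{t_1}w_1\cdots Z_{t_k}w_k,\qquad w_0=a_iY_{n-1},\qquad w_0,\dots,w_k\in W_n .
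\end{equation}
Indeed, $Y_{n-1},w_1,\dots,w_k$ are products of at most $4^n$ steps of level less than $n$, so they lie in $V_{n-1}$.

\begin{lemma}\label{lem:nonliouville}
Suppose that there are maps $\pi_n\colon G\to G$ such that almost surely, for all large $n$,
\begin{equation}\label{eq:decode}
T_n\le4^n\qquad\text{and}\qquad\pi_n(a_iY_n)=a_iY_{n-1}\quad\text{for }0\le i<n .
\end{equation}
Then the law $\mu$ of $Z_1$ is non-Liouville.
\end{lemma}

\begin{proof}
Let $\theta_n=\Law(Y_n)$. Conditioning on the first step gives $\theta_n=\PP(\xi_1>n)\delta_e+\mu_{\le n}*\theta_n$, where $\mu_{\le n}(g)=\PP(Z_1=g,\ \xi_1\le n)$. Hence
\[
\|\mu*\theta_n-\theta_n\|\le2\,\PP(\xi_1>n)\to0 .
\]
Choose $m\ge2$ such that, with probability at least $3/4$, \eqref{eq:decode} holds for all $n\ge m$. For $n>m$ put $\Pi_n=\pi_{m+1}\circ\dots\circ\pi_n$. On that event,
\[
\Pi_n(Y_n)=Y_m\in V_m,\qquad \Pi_n(a_mY_n)=a_mY_m\notin V_m .
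\]
So the set $\Pi_n^{-1}(V_m)$ has mass at least $3/4$ under $\theta_n$ and at most $1/4$ under $a_m\theta_n$. Thus $\|a_m\theta_n-\theta_n\|\ge1$ for all $n>m$. By Lemma~\ref{lem:criterion}, $\mu$ is not Liouville.
\end{proof}

\subsection{Prescribing the locus}
We first prove the result for the whole cube.

\begin{theorem}\label{thm:cube}
Let $G$ be an amenable non-hyper-FC-central group, let $L\subseteq Q$ be a $G_\delta$ set, and let $\ep>0$. There is a continuous affine map $x\mapsto\mu_x$ from $Q$ to the symmetric, fully supported probability measures on $G$ such that $\mu_x$ is Liouville if and only if $x\in L$, and $\mu_x\le(1+\ep)\mu_y$ for all $x,y\in Q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift} we may assume that $G$ is amenable and ICC. We postpone the inequality to the end.

Take the schemes of Lemma~\ref{lem:series} for $L$, and build a tower as follows. Once $W_n$ is known, apply Theorem~\ref{thm:code} to the $n$-th scheme with $W=W_n$, $K=4^n$ and error $2^{-n}$. This gives measures $\sigma_{n,j}$, $j\in\Lambda_n$, and a map $\pi_n$. Let $S_n$ be the union of the supports of these measures. None of these choices depends on $x$. Define
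\begin{equation}\label{eq:mux}
\mu_x=\sum_{n\ge1}2^{-n}\sum_{j\in\Lambda_n}p_{n,j}(x)\,\sigma_{n,j}.
\end{equation}
The series converges uniformly, so $x\mapsto\mu_x$ is continuous and affine. Each $\mu_x$ is symmetric. It is fully supported because $\sigma_{n,j}(g_n)>0$ for all $n$ and $j$.

Fix $x$ and take the labels $(\xi_t,\zeta_t)$ of Section~\ref{sec:labels}. Given the labels, let the steps $Z_t$ be independent with laws $\sigma_{\xi_t,\zeta_t}$. Then the pairs $(\xi_t,Z_t)$ are i.i.d., and $Z_t$ has law $\mu_x$. For $n\ge2$, condition on all the labels and on all the steps of level less than $n$. If $T_n\le4^n$, the elements $w_l$ in \eqref{eq:decomp} are now fixed. So \eqref{eq:decomp} is a random product of the kind considered in Theorem~\ref{thm:code}, with word $\omega_n$.

\emph{The measure is non-Liouville when $x\notin L$.} By Theorem~\ref{thm:code}(a), applied to each of $a_0,\dots,a_{n-1}$,
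\[
\PP\big(T_n\le4^n,\ \omega_n\text{ is readable, and \eqref{eq:decode} fails}\big)\le n2^{-n}.
\]
By the Borel--Cantelli lemma and Theorem~\ref{thm:words}, almost surely \eqref{eq:decode} holds for all large $n$. Lemma~\ref{lem:nonliouville} applies.

\emph{The measure is Liouville when $x\in L$.} Fix $g\in G$ and $m\ge2$ with $g\in W_m$. Let $E_t$ be the event that, for some $n\ge m$, the word $\omega_n$ is erasing and $T_n\le\min(4^n,t)$. This event depends only on the labels, and $\PP(E_t)\to1$ by Theorem~\ref{thm:words}.

Fix labels in $E_t$ and such an $n$. Let $\theta$ be the law of $Y_n$ given these labels. Apply Theorem~\ref{thm:code}(b) to \eqref{eq:decomp} with $i=0$, and average over the steps of level less than $n$. This gives $\|g\theta-\theta\|\le2^{-n}\le2^{-m}$. Given the labels, the product $Z_1\cdots Z_t$ has law $\theta*\theta'$ for some probability measure $\theta'$, so its law satisfies the same bound. Averaging over the labels,
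\[
\|g\mu_x^{*t}-\mu_x^{*t}\|\le2^{-m}+2\big(1-\PP(E_t)\big).
\]
Since $m$ can be arbitrarily large, $\|g\mu_x^{*t}-\mu_x^{*t}\|\to0$. Hence $f(g)=f(e)$ for every bounded harmonic function $f$.

\emph{The inequality.} Let $o=(\frac12,\frac12,\dots)$, and choose $0<\eta<1$ with $(1+\eta)/(1-\eta)\le1+\ep$. The map $\iota(x)=(1-\eta)o+\eta x$ is an affine homeomorphism of $Q$ onto a closed subset of $Q$, so $\iota(L)$ is a $G_\delta$ set in $Q$. Let $(\mu'_x)$ be the family \eqref{eq:mux} constructed for $\iota(L)$, and put
\[
\mu_x=\mu'_{\iota(x)}=(1-\eta)\mu'_o+\eta\mu'_x .
\]
This measure is Liouville exactly when $x\in L$. Since $0\le\mu'_x\le\mu'_x+\mu'_{2o-x}=2\mu'_o$, we have $(1-\eta)\mu'_o\le\mu_x\le(1+\eta)\mu'_o$ for every $x$.
\end{proof}

\begin{theorem}[= Theorem~\ref{thm:A}]\label{thm:main}
Let $G$ be an amenable non-hyper-FC-central group. The Liouville locus of any sequence in $\Prob(G)$ is a $G_\delta$ subset of $\Delta$. Conversely, for any $\ep>0$, every $G_\delta$ subset of $\Delta$ is the Liouville locus of a sequence of symmetric, fully supported probability measures with $\mu_i\le(1+\ep)\mu_j$ for all $i,j$.
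\end{theorem}

\begin{proof}
The map $b\mapsto\sum_ib_i\mu_i$ is continuous, so the first claim follows from Lemma~\ref{lem:gdelta}.

For the converse, regard $\Delta$ as a subset of $Q$. On $\Delta$ the $\ell^1$ topology and the product topology agree. Moreover, $\Delta$ is the intersection of the closed set $\{\sum_ix_i\le1\}$ with the open sets $\{\sum_ix_i>1-1/k\}$, $k\geq1$. So a $G_\delta$ subset $L$ of $\Delta$ is a $G_\delta$ subset of $Q$. Apply Theorem~\ref{thm:cube} to $L$, and let $\mu_i$ be the measure assigned to the vertex $\delta_i\in\Delta$. The identity $\sum_ib_i\mu_i=\mu_b$ holds for finitely supported $b$ because the family is affine, and then for all $b\in\Delta$ by continuity. Hence the locus is $L$.
\end{proof}

\section{Liouville Loci with Finite Entropy}\label{sec:entropy}

\subsection{Realizing simplicial complexes}
For the next two lemmas, let $G=\{g_1,g_2,\dots\}$ be a finitely Liouville ICC group. Its finitely generated subgroups carry Liouville measures, so $G$ is amenable. Build a tower in which $S_n=W_n\cup\{s_n^{\pm1}\}$, where $s_n$ is switching for $W_n$; such an element exists by Lemma~\ref{lem:switch}. Put
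\[
\sigma_n=(1-2^{-n})\,\U(\{s_n^{\pm1}\})+2^{-n}\,\U(\{g_n^{\pm1}\}),\qquad q_n=\frac1{n(n+1)},
\]
and for $y\in Q$ define
\[
\nu_y=\sum_{n\ge1}q_n\big(y_n\sigma_n+(1-y_n)\delta_e\big).
\]
The measure $\nu_y$ is symmetric, and it is fully supported if every $y_n$ is positive. It is a mixture, with weights $q_n$, of measures with at most five atoms. Therefore
\begin{equation}\label{eq:entropy}
H(\nu_y)\le H(q)+\log5<\infty .
\end{equation}
The first lemma is the construction of \cite{FHTV19,EK23} in our notation.

\begin{lemma}\label{lem:nogap}
If $\liminf_n y_n>0$, then $\nu_y$ is non-Liouville.
\end{lemma}

\begin{proof}
Generate a step by choosing level $n\geq1$ with probability $q_ny_n$ and sampling from $\sigma_n$. With the remaining probability the level is $0$ and the step is $e$. There is $c>0$ with $\PP(\xi_1\ge n)\ge c/n$ for all large $n$. For these $n$ we have $\PP(T_n>4^n)\le(n+1)/(c4^n)$. The probability that level $n$ occurs at least twice before $T_n$ is
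\[
\Big(\frac{q_ny_n}{\PP(\xi_1\ge n)}\Big)^2\le\frac1{c^2n^2}.
\]
The first step of level $n$ lies outside $\{s_n^{\pm1}\}$ with probability at most $2^{-n}$.

These three bounds are summable. So almost surely, for all large $n$, we have $T_n\le4^n$ and the product in \eqref{eq:decomp} is $w_0$ or $w_0s_n^{\pm1}w_1$. Since $s_n$ is switching for $W_n$, there is a map $\pi_n$ with $\pi_n(w)=\pi_n(ws_n^{\pm1}w')=w$ for all $w,w'\in W_n$. Now apply Lemma~\ref{lem:nonliouville}.
\end{proof}

Recall the open sets $\OO_k$ from \eqref{eq:Ok}.

\begin{lemma}\label{lem:gap}
Let $N\ge k\geq1$ and $0<r\le1$. There is $\delta>0$ such that $\nu_y\in\OO_k$ whenever $y_1,\dots,y_N\ge r$ and $\sum_{n>N}q_ny_n<\delta$.
\end{lemma}

\begin{proof}
Consider the measures $\nu_y$ with $y_n\in[r,1]$ for $n\le N$ and $y_n=0$ for $n>N$. They form a compact set. Each of them is symmetric and has finite support containing $g_1,\dots,g_k$. So each lies in $\OO_k$, by Lemma~\ref{lem:criterion} applied to the measures $\nu_y^{(n)}$ in the subgroup generated by the support. As $\OO_k$ is open, it contains the $2\delta$-neighbourhood of this compact set for some $\delta>0$. Finally, for any $y\in Q$, replacing the coordinates beyond $N$ by zero moves $\nu_y$ by at most $2\sum_{n>N}q_ny_n$.
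\end{proof}

\begin{theorem}[= Theorem~\ref{thm:B}(1)]\label{thm:complex}
Let $G$ be a finitely Liouville, non-hyper-FC-central group and let $\K$ be a simplicial complex. There is a sequence of symmetric, fully supported probability measures on $G$ whose Liouville locus is $\Delta_\K$ and whose convex combinations have uniformly bounded entropy.
\end{theorem}

\begin{proof}
A symmetric, finitely supported measure on a quotient of $G$ is the image of such a measure on $G$. Hence quotients of $G$ are finitely Liouville, and by Lemma~\ref{lem:lift} we may assume that $G$ is ICC.

List without repetition all pairs $(J,d)$ with $d\in\NN$, $J\in\K$ and $J\subseteq\{1,\dots,d\}$, as $(J_k,d_k)_{k\ge1}$. Then $d_k\to\infty$. Put
\[
D_k=J_k\cup\{i\in\NN:i>d_k\}.
\]
Start with $N_1=1$ and $r_0=1$. Given $N_k\ge k$ and $r_{k-1}$, take $\delta$ from Lemma~\ref{lem:gap} for $k$, $N=N_k$ and $r=r_{k-1}$. Choose $0<r_k\le r_{k-1}$ and $N_{k+1}>N_k$ with $r_k+1/N_{k+1}<\delta$. For $i\in\NN$ define $y^i\in Q$ by $y_1^i=1$ and
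\[
y^i_n=\begin{cases}r_k&\text{if }i\in D_k,\\ 1&\text{if }i\notin D_k,\end{cases}\qquad\text{for }N_k<n\le N_{k+1}.
\]
Let $\mu_i=\nu_{y^i}$. These measures are symmetric and fully supported. For $b\in\Delta$ we have $\sum_ib_i\mu_i=\nu_y$ with $y=\sum_ib_iy^i$, so the entropy bound follows from \eqref{eq:entropy}.

\emph{The combination is Liouville when $b\in\Delta_\K$.} For each $d$, the pair $(\supp b\cap\{1,\dots,d\},\,d)$ is on the list. Hence $\supp b\subseteq D_k$ for infinitely many $k$. For these $k$ we have $y_n\ge r_{k-1}$ for $n\le N_k$, and
\[
\sum_{n>N_k}q_ny_n\le r_k+\frac1{N_{k+1}}.
\]
So $\nu_y\in\OO_k$ for infinitely many $k$, and $\nu_y$ is Liouville by Lemma~\ref{lem:gdelta}.

\emph{The combination is non-Liouville when $b\notin\Delta_\K$.} Take a finite set $J\subseteq\supp b$ with $J\notin\K$. If $d_k\ge\max J$, then $J\not\subseteq D_k$, since otherwise $J\subseteq J_k\in\K$. Thus $y_n\ge\min_{i\in J}b_i>0$ for all large $n$, and Lemma~\ref{lem:nogap} applies.
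\end{proof}

\subsection{The lamplighter group}
A non-degenerate probability measure of finite entropy on $(\ZZ/2\ZZ)\wr\ZZ$ is Liouville if and only if its projection to $\ZZ$ is recurrent. The recurrent case is due to Kaimanovich and Vershik \cite[Proposition~6.3]{KV83}, and the transient case to Erschler \cite[Theorem~3.1]{Ers04}. We also use the classical fact that a symmetric probability measure $\rho$ on $\ZZ$ is recurrent if and only if $\int_0^{\pi}(1-\hat\rho(t))^{-1}\,dt=\infty$; see \cite[Section~8]{Spi76}.

\begin{theorem}[= Theorem~\ref{thm:B}(2)]\label{thm:lamplighter}
Let $L$ be the Liouville locus of a finite or countable family of symmetric, non-degenerate probability measures on $(\ZZ/2\ZZ)\wr\ZZ$ whose convex combinations all have finite entropy. Suppose that the family is finite, or that membership of $b$ in $L$ depends only on $\supp b$. Then $L=\Delta_\K$ for some simplicial complex $\K$.
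\end{theorem}

\begin{proof}
Let $\rho_i$ be the projection of the $i$-th measure to $\ZZ$. By the facts above,
\[
b\in L\quad\Longleftrightarrow\quad\int_0^\pi\frac{dt}{\sum_ib_i\,(1-\hat\rho_i(t))}=\infty .
\]
The functions $1-\hat\rho_i$ are non-negative. So if $b\in L$ and $b'\in\Delta$ satisfies $b'\le Cb$ for some constant $C$, then $b'\in L$.

Let $\K$ consist of the empty set and all finite subsets of supports of elements of $L$. Then $L\subseteq\Delta_\K$. By the previous paragraph, every finitely supported element of $\Delta_\K$ lies in $L$. This settles the case of a finite family.

Now let $b\in\Delta_\K$ have infinite support $I$. The set $\Prob(I)$ of probability measures on $I$ is a complete metric space. The set $L\cap\Prob(I)$ contains all its finitely supported elements, so it is dense, and it is a $G_\delta$ set by Lemma~\ref{lem:gdelta}. The measures with support exactly $I$ also form a dense $G_\delta$ set. By Baire's theorem, $L$ contains a measure with support $I$. Since membership in $L$ depends only on the support, $b\in L$.
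\end{proof}

\begin{thebibliography}{FHTV19}

\bibitem[Alp21]{Alp21} A.~Alpeev, \emph{Examples of measures with trivial left and non-trivial right random walk tail boundary}, arXiv:2105.11359.

\bibitem[Alp24]{Alp24} A.~Alpeev, \emph{Secret sharing on the Poisson--Furstenberg boundary I}, arXiv:2406.01580.

\bibitem[EK23]{EK23} A.~Erschler and V.~A. Kaimanovich, \emph{Arboreal structures on groups and the associated boundaries}, Geom. Funct. Anal. \textbf{33} (2023), 694--748.

\bibitem[Ers04]{Ers04} A.~Erschler, \emph{Liouville property for groups and manifolds}, Invent. Math. \textbf{155} (2004), 55--80.

\bibitem[FF26]{FF26} B.~Forghani and J.~Frisch, \emph{Non-stability of Liouville measures under convex combinations}, arXiv:2602.01318.

\bibitem[FHTV19]{FHTV19} J.~Frisch, Y.~Hartman, O.~Tamuz, and P.~Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. (2) \textbf{190} (2019), 307--320.

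\bibitem[Fur73]{Fur73} H.~Furstenberg, \emph{Boundary theory and stochastic processes on homogeneous spaces}, Proc. Sympos. Pure Math. \textbf{26} (1973), 193--229.

\bibitem[HV93]{HV93} T.~S. Han and S.~Verd\'u, \emph{Approximation theory of output statistics}, IEEE Trans. Inform. Theory \textbf{39} (1993), 752--772.

\bibitem[Jaw04]{Jaw04} W.~Jaworski, \emph{Countable amenable identity excluding groups}, Canad. Math. Bull. \textbf{47} (2004), 215--228.

\bibitem[KV83]{KV83} V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[LZ98]{LZ98} V.~Lin and M.~Zaidenberg, \emph{Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, Amer. Math. Soc. Transl. Ser.~2 \textbf{184} (1998), 111--130.

\bibitem[Nam64]{Nam64} I.~Namioka, \emph{F{\o}lner's conditions for amenable semi-groups}, Math. Scand. \textbf{15} (1964), 18--28.

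\bibitem[Ros81]{Ros81} J.~Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. \textbf{257} (1981), 31--42.

\bibitem[Sha48]{Sha48} C.~E. Shannon, \emph{A mathematical theory of communication}, Bell System Tech. J. \textbf{27} (1948), 379--423, 623--656.

\bibitem[Spi76]{Spi76} F.~Spitzer, \emph{Principles of random walk}, second edition, Springer, 1976.

\bibitem[Wyn75]{Wyn75} A.~D. Wyner, \emph{The common information of two dependent random variables}, IEEE Trans. Inform. Theory \textbf{21} (1975), 163--179.

\end{thebibliography}
\end{document}
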